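\documentclass[11pt]{article}
\usepackage{amsmath,latexsym}

\newcommand{\qed}{\ \hfill\mbox{$\Box$}\vspace{\baselineskip}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}{\noindent {\bf Proof:}}{{\qed}}
\newcommand{\zero}{\hat{0}}
\newcommand{\one}{\hat{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof of Bayer's theorem on signs~in~the~$cd$-index}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $cd$-index records the numbers of chains in an Eulerian partially ordered
set. Bayer found the $cd$-words whose coefficients are never negative, and
showed that all other coefficients are unbounded in both directions.
This paper gives a short proof of her theorem.
The inequalities follow from one identity.
The negative coefficients come from one operation, which inserts a poset of
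prescribed Euler characteristic into an interval.
\end{abstract}

\section{Introduction}

The chain counts of an Eulerian partially ordered set (poset) satisfy many
linear relations. Fine's $cd$-index (see Bayer and Klapper
\cite{Bayer-Klapper}) is the polynomial that remains when this redundancy is
removed. Stanley (\cite{Stanley}) proved that its coefficients are nonnegative
for polytopes, and Karu (\cite{Karu}) extended this to Gorenstein$^*$ posets.
Bayer (\cite{Bayer}) settled what happens under the Eulerian condition alone:
a short list of coefficients stay nonnegative, and the rest can be arbitrarily
negative. An account of the subject is in \cite{survey}.

Bayer's proof passes to the $ce$-index, and relies on an inequality lemma and
on the limit posets of Bayer and Hetyei (\cite{Bayer-Hetyei}). Its difficult
cases are the words $ccdcc$ and $dc^kd$ with $k\ge3$ odd. For the first it uses
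an example from \cite{Bayer-Hetyei}. For the second it glues together three
posets, whose failures to be Eulerian must cancel on every interval; the
cancellation is worked out there for one type of interval.

In this paper both difficult cases are handled by one method. We start from a
poset whose bad intervals are evident, and correct them by inserting pieces
into intervals. The effect of a piece on every interval is governed by a
single integer, so the whole Eulerian property reduces to a short sum. The
coefficients are then found exactly, by counting elements and atom--coatom
pairs. The $ce$-index, the inequality lemma and limit posets are not needed.
We quote only the existence of the $cd$-index and its product rule for joins.

Several ingredients are borrowed. The reduction to $ccdcc$ and $dc^kd$ by
joins, and the example for even $k$, are from \cite{Bayer}. Doubling, and the
idea of letting non-Eulerian parts offset each other, are from
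\cite{Bayer-Hetyei} and \cite{Bayer}, and our starting posets are modeled on
parts of the examples in those papers. The posets $C_m$ and $W_m$ below are
instances of a construction of Billera and Hetyei (\cite{Billera-Hetyei}).
Proposition~\ref{conv} is the coproduct formula of Ehrenborg and Readdy
(\cite{Ehrenborg-Readdy}) read coefficientwise. Obtaining inequalities by such
convolutions goes back to Kalai (\cite{Kalai}), and Reading (\cite{Reading})
applied it to $cd$-coefficients. What is added here is
Proposition~\ref{insert} and its use in Lemmas~\ref{odd} and~\ref{ccdcc}.

\section{Definitions}

All posets are finite and graded, with least element $\zero$, greatest element
$\one$ and rank function $\rho$. A poset is {\em Eulerian} if
$\sum_{x\le z\le y}(-1)^{\rho(z)}=0$ whenever $x<y$. Let $P$ have rank $n+1$.
For $S\subseteq\{1,\ldots,n\}$, let $f_S$ count the chains of $P$ whose set of
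ranks is $S$. In noncommuting variables $a$ and $b$, put
\[\Psi_P=\sum_S f_S\,\omega_S,\]
where $\omega_S$ is the product of $n$ factors, the $i$th being $b$ if
$i\in S$ and $a-b$ otherwise. (Multiplied out, this is the usual generating
function of the flag $h$-vector.) If $P$ is Eulerian, then $\Psi_P$ is uniquely
a polynomial in $c=a+b$ and $d=ab+ba$, the {\em $cd$-index} of $P$
(\cite{Bayer-Klapper}). Give $c$ degree 1 and $d$ degree 2, and write $[w]_P$,
or $[w]$, for the coefficient of a $cd$-word $w$ of degree $n$. Setting $b=0$
shows that $[c^n]=1$.

The {\em join} $P*Q$ is formed by placing all of $Q\setminus\{\zero\}$ above
all of $P\setminus\{\one\}$. A join of Eulerian posets is Eulerian, and
$\Psi_{P*Q}=\Psi_P\Psi_Q$ (\cite[Lemma~1.1]{Stanley}). Thus
$[uv]_{P*Q}=[u]_P[v]_Q$ when $u$ and $v$ have the degrees of $\Psi_P$ and
$\Psi_Q$.

\begin{proposition}[Convolution]\label{conv}
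Let $u$ and $v$ be $cd$-words, possibly empty, and let $k=\deg u+1$. For every
Eulerian poset $P$ of rank $\deg u+\deg v+2$,
\[\sum_{\rho(x)=k}[u]_{[\zero,x]}\,[v]_{[x,\one]}=2[ucv]_P+[u'dv]_P+[udv']_P.\]
The second term on the right is present only if $u=u'c$, and the third only if
$v=cv'$.
\end{proposition}

\begin{proof}
Apply to $\Psi_P$ the linear map that erases the $k$th letter of each
$ab$-word. It kills $\omega_S$ unless $k\in S$, so the result is
$\sum_{\rho(x)=k}\Psi_{[\zero,x]}\Psi_{[x,\one]}$. In a $cd$-word, the same map
replaces the letter occupying position $k$ by $2$ if that letter is $c$, and by
$c$ if it is $d$. Compare the coefficients of $uv$.
\end{proof}

Taking $u=c^{k-1}$ and $v=c^{n-k}$ gives
$f_k=2+[c^{k-2}dc^{n-k}]+[c^{k-1}dc^{n-k-1}]$, where a term with a negative
exponent is omitted. Hence
\begin{equation}\label{ends}
[dc^{n-2}]=f_1-2,\qquad [c^{n-2}d]=f_n-2,
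\end{equation}
and, for $n=6$,
\begin{equation}\label{mid}
[ccdcc]=f_1-f_2+f_3-2.
\end{equation}
Taking $u$ empty and $v=c^{n-3}d$, with $n\ge4$, and applying (\ref{ends}) to
each $[x,\one]$, gives $f_{1n}-2f_1=2[c^{n-2}d]+[dc^{n-4}d]$. Hence
\begin{equation}\label{far}
[dc^{n-4}d]=f_{1n}-2f_1-2f_n+4.
\end{equation}

We turn to constructions. If an interval $[x,y]$ of a poset $Q$ has $N_r$
elements of rank $r$, define its {\em excess} by
\[\eps(x,y)=\sum_{\rho(x)<r<\rho(y)}(-1)^{r-1}(N_r-1).\]
Chains have excess zero, and shifting all ranks changes at most the sign of
the excess. If every element of $[x,y]$ is comparable to $z\in[x,y]$, then
\begin{equation}\label{split}
\eps(x,y)=\eps(x,z)+\eps(z,y).
\end{equation}
Call $Q$ {\em half-Eulerian} if all its intervals have excess zero. The
{\em double} $DQ$ replaces each element other than $\zero$ and $\one$ by two
incomparable copies, so $f_S(DQ)=2^{|S|}f_S(Q)$. An interval of $DQ$ lying over
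$[x,y]$ has rank sizes $1,\ldots,2N_r,\ldots,1$. Since $1,2,\ldots,2,1$ has
alternating sum zero, these sizes have alternating sum $\pm2\eps(x,y)$. So the
double of a half-Eulerian poset is Eulerian.

A {\em patch} is a poset $M$ of rank $m+1$, with $m\ge3$ odd, in which every
interval other than $M$ itself has excess zero. Its {\em characteristic} is
$\chi(M)=f_1-f_2+\cdots+f_m$. The dual of a patch is a patch with the same
characteristic. We need two families of posets of rank $m+1$.

The poset $C_m(q)$ consists of $q$ disjoint $m$-element chains, with $\zero$
and $\one$ adjoined. All its proper intervals are chains. It is half-Eulerian
for even $m$, and is a patch of characteristic $q$ for odd $m\ge3$.

The poset $W_m(q)$, for $m\ge3$, has two atoms, and $q$ disjoint chains
occupying ranks $3$ through $m$. For each atom and each of these chains there
is one element of rank 2, lying above that atom and below that chain only. The
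ranks $1,\ldots,m$ thus have sizes $2,2q,q,\ldots,q$. Its proper intervals are
chains, with two kinds of exceptions:
\begin{itemize}
\item $[\zero,z]$ with $3\le\rho(z)\le m$, whose interior ranks have sizes
      $2,2,1,\ldots,1$, so that its excess is zero;
\item $[x,\one]$ with $x$ an atom, whose $m-1$ interior ranks all have size $q$.
\end{itemize}
For odd $m$, therefore, $W_m(q)$ is a patch of characteristic $2-q$.

To {\em insert} a patch $M$ into an interval $[s,t]$ of the same rank in $Q$,
add a copy of $M$ to $Q$, identify its least and greatest elements with $s$ and
$t$, and take the transitive closure. The order among the old elements is
unchanged.

\begin{proposition}[Insertion]\label{insert}
Let $Q'$ be obtained by inserting patches $M_i$ into intervals $[s_i,t_i]$ of
$Q$. Suppose that for all $x<y$ in $Q$,
\[\eps_Q(x,y)+\sum_{i\,:\,[s_i,t_i]\subseteq[x,y]}(-1)^{\rho(s_i)}\chi(M_i)=0.\]
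Then $Q'$ is half-Eulerian.
\end{proposition}

\begin{proof}
For $x,y\in Q$, the interval $[x,y]$ gains all the new elements of $M_i$ if it
contains $[s_i,t_i]$, and none of them otherwise. So the displayed expression
is its excess in $Q'$.

If $x$ is a new element of $M_i$, then either $[x,y]$ is a proper interval of
$M_i$, and we are done, or $y>t_i$. In the latter case (\ref{split}) gives
$\eps(x,y)=\eps(x,t_i)+\eps(t_i,y)=\eps(t_i,y)$. So we may assume $x\in Q$.
If now $y$ is a new element of $M_j$, then in the same way
$\eps(x,y)=\eps(x,s_j)+\eps(s_j,y)=\eps(x,s_j)$, and this is zero because $x$
and $s_j$ lie in $Q$.
\end{proof}

\section{The Main Result}

\begin{theorem}[Bayer \cite{Bayer}]\label{main}
Let $w$ be a $cd$-word of degree $n$, and let $P$ range over the Eulerian
posets of rank $n+1$.
\begin{enumerate}
\item The values $[w]_P$ have minimum $0$ and are unbounded above if
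\begin{enumerate}
\item $w=c^idc^j$ with $i\le1$ or $j\le1$, or
\item $w=c^i(dc)^kdc^j$ with $k\ge1$ and $i,j\ge0$.
\end{enumerate}
\item If $w=c^n$, then $[w]_P=1$ for all $P$.
\item In every other case the values $[w]_P$ are unbounded above and below.
\end{enumerate}
\end{theorem}

\begin{proof}
Part~2 was noted in Section~2.

The Boolean algebra of rank 2 has $cd$-index $c$, and the face poset of an
$m$-gon, $m\ge2$, has $cd$-index $c^2+(m-2)d$. Let $J_w(m)$ be the join, in
order, of one such Boolean algebra for each $c$ of $w$ and one $m$-gon for each
$d$. (For the empty word take the poset of rank 1.) If $d$ occurs $\ell\ge1$
times in $w$, then $[w]=(m-2)^\ell$ for $J_w(m)$. So $[w]$ takes the value $0$
and is unbounded above.

Call a word {\em nonnegative} if its coefficient is nonnegative for all
Eulerian posets. An Eulerian interval of rank 2 has two interior elements, so
$f_1,f_n\ge2$, and the words $dc^j$ and $c^id$ are nonnegative by (\ref{ends}).
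The empty word is also nonnegative. If $u$ and $v$ are nonnegative, $u$ does
not end in $c$, and $v$ does not begin with $c$, then $ucv$ is nonnegative by
Proposition~\ref{conv}. Taking $u$ or $v$ empty gives $cdc^j$ and $c^idc$.
Taking $u=c^id$ and $v=(dc)^{k-1}dc^j$ gives the words in~1(b), by induction on
$k$. This proves Part~1.

The negative values in Part~3 come from three lemmas. In each of them $K$ is an
arbitrary positive integer. For a poset $Q$ of rank $n+1\ge5$ put
\[\gamma(Q)=f_{1n}-f_1-f_n+1.\]
If $Q$ is half-Eulerian, then $[dc^{n-4}d]_{DQ}=4\gamma(Q)$ by (\ref{far}).

\begin{lemma}\label{even}
For even $n\ge4$, some Eulerian poset has $[dc^{n-4}d]=4(1-K)$.
\end{lemma}

\begin{proof}
The poset $C_n(K)$ is half-Eulerian and has $f_{1n}=f_1=f_n=K$. Take its
double.
\end{proof}

\begin{lemma}\label{odd}
For odd $n\ge7$, some Eulerian poset has $[dc^{n-4}d]=4(1-K)$.
\end{lemma}

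\begin{proof}
Start with
\[Q=C_2(2)*W_{n-4}(K+1)*C_2(2).\]
Call an interval $[x,y]$ of $Q$ {\em long} if $\rho(x)\le2$ and
$\rho(y)\ge n-1$. The ranks belonging to one factor contribute to $\eps(x,y)$
the excess of an interval of that factor, or nothing. (The ranks of the middle
factor are shifted by 2, which preserves signs.) The outer factors are
half-Eulerian. The middle factor is a patch of characteristic $1-K$, so its
only interval of nonzero excess is the whole, with excess $-K$. Thus long
intervals of $Q$ have excess $-K$, and all others have excess zero.

Let $s_1,s_2$ be the elements of rank 2 and $t_1,t_2$ those of rank $n-1$. Put
$s_0=\zero$ and $t_0=\one$, and let $\sigma_0=-1$ and $\sigma_1=\sigma_2=1$.
Form $Q'$ by inserting, for all $i,j\in\{0,1,2\}$, a patch of characteristic
$\sigma_i\sigma_jK$ into $[s_i,t_j]$. Use $C_m(K)$ when the sign is positive
and $W_m(K+2)$ when it is negative; here $m$ is $n-4$, $n-2$ or $n$, so it is
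odd and at least 3. Every $s_i$ has even rank, and only long intervals contain
any $[s_i,t_j]$. For a long interval $[x,y]$ the sum in
Proposition~\ref{insert} is
\[K\Bigl(\sum_{i\,:\,x\le s_i}\sigma_i\Bigr)
   \Bigl(\sum_{j\,:\,t_j\le y}\sigma_j\Bigr)=K,\]
since each factor in parentheses is either a single term $1$ or $-1+1+1$.
So $Q'$ is half-Eulerian.

We have $\gamma(Q)=4-2-2+1=1$. The four patches with $i,j\ne0$ do not change
$f_1$, $f_n$ or $f_{1n}$. The two with $i=0\ne j$ add no coatoms, and each atom
they add lies below exactly one coatom, so they do not change $\gamma$. Dually,
neither do the two with $j=0\ne i$. The patch with $i=j=0$ is $C_n(K)$, which
adds $K$ to each of $f_1$, $f_n$ and $f_{1n}$. So $\gamma(Q')=1-K$, and $DQ'$
is the required poset.
\end{proof}

\begin{lemma}\label{ccdcc}
Some Eulerian poset of rank $7$ has $[ccdcc]=-2K$.
\end{lemma}

\begin{proof}
Start with $Q=W_6(K+1)$, with atoms $x_1$ and $x_2$. From the description of
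its intervals, the only nonzero excesses are
\[\eps(x_1,\one)=\eps(x_2,\one)=-K,\qquad \eps(\zero,\one)=-2K.\]
Form $Q'$ by inserting the dual of $W_5(K+2)$ into each $[x_i,\one]$. This
patch has characteristic $-K$ and $x_i$ has odd rank, so the patch adds $K$ to
the excess of $[x_i,\one]$ and of $[\zero,\one]$, and it affects no other
interval of $Q$. By Proposition~\ref{insert}, $Q'$ is half-Eulerian.

Each patch adds nothing to $f_1$, and adds $K+2$ to both $f_2$ and $f_3$. So
$f_1-f_2+f_3$ keeps the value $2-2(K+1)+(K+1)=1-K$ that it has in $Q$. By
(\ref{mid}), $[ccdcc]_{DQ'}=2(1-K)-2=-2K$.
\end{proof}

Finally, let $w$ be a word in Part~3. If $w$ has just one $d$, then it has at
least two $c$'s on each side of that $d$. Otherwise, some two successive $d$'s
are separated by $c^k$ with $k\ne1$. So $w=uw_0v$, where $w_0$ is $ccdcc$ or
$dc^kd$ with $k\ne1$. For any Eulerian poset $P$ of rank $\deg w_0+1$, the
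coefficient of $w$ for $J_u(3)*P*J_v(3)$ equals $[w_0]_P$. By
Lemmas~\ref{even}--\ref{ccdcc}, this is unbounded below.
\end{proof}

\noindent Note. The construction also shows where the exceptional word $dcd$
enters. For $n=5$ the middle factor in Lemma~\ref{odd} would have a single
interior rank, so its alternating count of elements could not be negative.

\end{document}
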